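# The set of contractive solutions of the self-adjoint operator Riccati equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kostrykin, Makarov and Motovilov described the contractive solutions of the Riccati equation of a self-adjoint block operator, assuming that one of them corresponds to a spectral subspace. We remove this assumption. The set of contractive solutions is always the product of a contractible set and a set of unitaries defined by linear equations. We parametrize it starting from any one of its points, obtain an exact uniqueness criterion, and list all its homeomorphism types in finite dimensions. We also determine for which operators the equivalence between isolated and spectral solutions extends to unbounded solutions.

## 1. Introduction

All Hilbert spaces are complex and separable. Let

$$B=\begin{pmatrix}A_0&V\\V^*&A_1\end{pmatrix}$$

be a bounded self-adjoint operator on $H=H_0\oplus H_1$, and consider

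$$A_1X-XA_0-XVX+V^*=0.\tag{R}$$

A closed densely defined operator $X:H_0\to H_1$ solves (R) if and only if its graph $\mathcal G(X)$ is $B$-invariant [KMM1, Theorem 4.4]. A solution is *spectral* if its graph is a spectral subspace of $B$. It is *isolated* if it is isolated among all solutions in the norm distance between graph projections. Let $\mathcal S$ be the set of solutions with $\|X\|\le1$.

### Known results

For $X\in\mathcal S$, let $\mathcal R(X)$ be the set of closed subspaces

$$L\subset\operatorname{Ker}(I-X^*X)\cap\operatorname{Ker}(XVX-V^*)\tag{1}$$

that reduce $A_0$ and $VX$. Extending a uniqueness theorem of Adamjan, Langer and Tretter [ALT], Kostrykin, Makarov and Motovilov proved the following.

* If $X\in\mathcal S$ is **spectral**, then $Y\mapsto\operatorname{Ker}(I+Y^*X)$ is a bijection from $\mathcal S$ onto $\mathcal R(X)$ [KMM1, Theorem 6.2].
* Spectral solutions are isolated, and **bounded** isolated solutions are spectral [KMM1, Theorem 5.3].

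For ordered spectra, $\sup\operatorname{spec}A_0\le\inf\operatorname{spec}A_1$, the paper [KMM2] proves existence and gives uniqueness criteria, extending [DK] and [ALT]. Later work treats unbounded coefficients and forms [MSS, GKMSV]. I know of no earlier description of $\mathcal S$ without a spectral solution or a hypothesis on the spectra.

### New results

Put $J=I_{H_0}\oplus(-I_{H_1})$ and $\{T,T'\}=TT'+T'T$. Our main tool is the convex cone of bounded operators

$$\mathcal C=\{T=T^*:\ TB=BT,\ \{J,T\}\ge0\}.$$

Let $K=\bigcap_{T\in\mathcal C}\operatorname{Ker}\{J,T\}$. Let $H^u$ be the largest closed subspace of $K$ that reduces both $B$ and $J$, and put $H^r=(H^u)^\perp$. Equation (R) restricts to $H^r$ and to $H^u$. Denote the two sets of contractive solutions by $\mathcal S^r$ and $\mathcal S^u$. On the zero space, the solution set is one point.

**Theorem A (structure).** *For every $B$ the following hold.*

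1. *Every contractive solution splits along $H^r\oplus H^u$, so $\mathcal S=\mathcal S^r\times\mathcal S^u$.*
2. *$\mathcal S^r$ is nonempty, contractible in the strong-$*$ topology, and path connected in norm.*
3. *$\mathcal S^u$ is the set of unitaries $U:H_0\cap H^u\to H_1\cap H^u$ with $A_1U=UA_0$ and $VU=U^*V^*$.*
4. *$\mathcal S\neq\emptyset$ if and only if $\mathcal C$ contains an injective operator.*
5. *The cardinality of $\mathcal S$ is $0$, or $2^k$ with $k\in\{0,1,2,\dots\}$, or that of the continuum.*

For $X\in\mathcal S$, let $\mathcal W(X)$ be the set of closed densely defined $W:H_0\to H_1$ satisfying

$$(A_1-V^*X^*)W\subset W(A_0+VX),\tag{W1}$$

$$\langle(I-XX^*)Wx,Wx\rangle+4\operatorname{Re}\langle Wx,Xx\rangle\le\langle(I-X^*X)x,x\rangle\quad(x\in\operatorname{Dom}W),\tag{W2}$$

$$\operatorname{Ran}(I-X^*W)=H_0.\tag{W3}$$

Condition (W2) gives $\operatorname{Re}\langle(I-X^*W)x,x\rangle\ge\frac34\|x\|^2$. Hence $I-X^*W$ is injective, and (W3) is automatic for bounded $W$. Since (W1) is linear and (W2) is convex, the bounded members of $\mathcal W(X)$ form a closed convex set $\mathcal W_b(X)$ containing $0$.

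**Theorem B (parametrization and uniqueness).** *Let $X$ be any contractive solution. The formula*

$$Y=(X+W)(I-X^*W)^{-1}(I-2P_L),$$

*where $P_L$ is the orthogonal projection onto $L$, defines a bijection from*

$$\{(L,W)\in\mathcal R(X)\times\mathcal W(X):\ L\subset\operatorname{Ker}W\}$$

*onto $\mathcal S$. Under this bijection $L=\operatorname{Ker}(I+Y^*X)$.*

*Moreover, $X$ is the only contractive solution if and only if $\mathcal R(X)$ contains only the zero subspace and $\mathcal W_b(X)=\{0\}$.*

For spectral $X$ we have $\mathcal W(X)=\{0\}$, which recovers the bijection of [KMM1]. Theorem 6.2 of [KMM1] also asserts that a spectral $X$ is the unique contractive solution only if the intersection in (1) is zero. Example 1 below disproves this, and Theorem B gives the correct condition.

Let $\mathcal P(m)=\bigsqcup_{k=0}^m\operatorname{Gr}(k,\mathbb C^m)$ be the space of all subspaces of $\mathbb C^m$.

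**Theorem C (classification).** *Suppose that some contractive solution has essential norm less than $1$. This holds, for example, if $\mathcal S\ne\emptyset$ and one of $H_0,H_1$ is finite-dimensional. Then, in the norm topology,*

$$\mathcal S\cong\mathcal K\times\prod_{i=1}^pU(n_i)\times\prod_{j=1}^q\mathcal P(m_j),\tag{2}$$

*where $\mathcal K$ is a nonempty closed convex set of operators and $p,q,n_i,m_j$ are finite.*

*If $\dim H<\infty$, then $\mathcal K$ is homeomorphic to a cube $[0,1]^d$, $d\ge0$. Conversely, every product (2) with $\mathcal K=[0,1]^d$ occurs for some Hermitian matrix $B$.*

**Theorem D (isolated solutions).** *Let $B$ be a bounded self-adjoint operator on $H$, and let $G$ be a closed invariant subspace. The following are equivalent.*

* *(a) For some orthogonal decomposition $H=H_0\oplus H_1$, the subspace $G$ is the graph of an isolated solution of (R).*
* *(b) $B|_G$ and $B|_{G^\perp}$ have no common eigenvalue.*

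*Consequently, isolated and spectral solutions coincide for every decomposition of $H$ if and only if the continuous part of $B$ has spectral multiplicity at most one.*

Thus boundedness cannot simply be dropped from [KMM1, Theorem 5.3(ii)], although it can be dropped when $B$ has pure point spectrum.

The theorems also describe the reducing graph subspaces of an unbounded self-adjoint operator. One applies them to its arctangent, which has the same reducing subspaces.

## 2. Symmetries and the sign function

A *symmetry* is a self-adjoint unitary. Closed subspaces $G,G'$ are *transversal* if $G\cap G'^\perp=G^\perp\cap G'=\{0\}$. We use two standard facts ([H]; [KMM1, Theorem 3.2 and Corollary 3.4]):

* $G'$ is transversal to $G$ if and only if it is the graph of a closed densely defined operator $G\to G^\perp$.
* $G'$ is the graph of a bounded operator $G\to G^\perp$ if and only if $\|P_G-P_{G'}\|<1$.

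Let $S=2P_G-I$ and $S'=2P_{G'}-I$. The identity $(S+S')S=S'(S+S')$ shows that $\operatorname{Ker}(S+S')$ reduces $S$, and likewise it reduces $S'$. Therefore

$$\operatorname{Ker}(S+S')=(G\cap G'^\perp)\oplus(G^\perp\cap G').\tag{3}$$

For bounded $X$, the symmetry $S_X=2P_{\mathcal G(X)}-I$ is

$$S_X=\begin{pmatrix}(I-X^*X)(I+X^*X)^{-1}&2X^*(I+XX^*)^{-1}\\2X(I+X^*X)^{-1}&-(I-XX^*)(I+XX^*)^{-1}\end{pmatrix}.\tag{4}$$

It follows that

$$\{J,S_X\}=2(I-X^*X)(I+X^*X)^{-1}\oplus2(I-XX^*)(I+XX^*)^{-1}.\tag{5}$$

**Lemma 1.** *The map $X\mapsto S_X$ is a bijection from the contractions $H_0\to H_1$ onto the symmetries $S$ with $\{J,S\}\ge0$. It is a homeomorphism for both the norm and the strong-$*$ topologies.*

*Proof.* By (5), $\{J,S_X\}\ge0$ for every contraction $X$.

Conversely, let $\{J,S\}\ge0$ and $G=\operatorname{Ker}(S-I)$. Then $\langle Jg,g\rangle\ge0$ on $G$ and $\langle Jh,h\rangle\le0$ on $G^\perp$. By the first inequality, $G$ is the graph of a contraction defined on a closed subspace of $H_0$. A vector of $H_0$ orthogonal to that subspace lies in $G^\perp$, so it vanishes by the second inequality.

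Continuity in both directions follows from (4) and from $X=S_{10}(I+S_{00})^{-1}$, where $S_{ij}$ are the blocks of $S_X$ and $S_{00}\ge0$. ∎

We therefore **identify $\mathcal S$ with the set of symmetries in $\mathcal C$**.

**Lemma 2.** *Let $T=T^*$ be bounded, and suppose $D=\{J,T\}\ge0$.*

*(a) $\operatorname{Ker}T$ reduces $J$ and lies in $\operatorname{Ker}D$.*

*(b) If $T$ is injective, then*

$$\langle\{J,\operatorname{sgn}T\}x,x\rangle=\frac1\pi\int_{\mathbb R}\|D^{1/2}(T+it)^{-1}x\|^2\,dt.\tag{6}$$

*In particular, $\{J,\operatorname{sgn}T\}\ge0$ and $\operatorname{Ker}\{J,\operatorname{sgn}T\}\subset\operatorname{Ker}D$.*

*Proof.* (a) If $Tx=0$, then $\langle Dx,x\rangle=0$. Hence $0=Dx=TJx$.

(b) Put $R_t=(T+it)^{-1}$. Since $D=(T-it)J+J(T+it)$, we have
$$R_t^*DR_t=JR_t+R_{-t}J.$$
By the spectral theorem, $\int_{\varepsilon<|t|<1/\varepsilon}R_t\,dt\to\pi\operatorname{sgn}T$ strongly as $\varepsilon\to0$. This proves (6). If the integral in (6) vanishes, then $DR_tx=0$ for all $t\neq0$. Since $itR_tx\to x$ as $t\to\infty$, we get $Dx=0$. ∎

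Both lemmas hold with any symmetry in place of $J$.

Part (a) and the positivity in (b) are essentially [KMM2, Theorems 2.2 and 2.4]. The stability of matrix Lyapunov cones under the sign function belongs to the theory of convex invertible cones of Cohen and Lewkowicz [CL]. Related convexity results for unitary groups appear in [Mi]. Here we apply Lemma 2 throughout the commutant of $B$, in particular to sums of solutions.

Lemma 2 has two consequences for $T\in\mathcal C$:

* $\operatorname{Ker}T$ reduces $B$ and $J$ and lies in $\operatorname{Ker}\{J,T\}$.
* If $T$ is injective, then $\operatorname{sgn}T\in\mathcal S$.

Since symmetries are injective, the second statement proves Theorem A(4).

## 3. Proof of Theorem A

**Part (1).** Let $T\in\mathcal C$ and $F=TP_{H^u}$. Then $F$ commutes with $B$ and anticommutes with $J$. For any $T'\in\mathcal C$, the self-adjoint operator $T''=-F^*T'F$ commutes with $B$, and

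$$\{J,T''\}=F^*\{J,T'\}F\ge0.$$

Thus $T''\in\mathcal C$, so $\{J,T''\}$ vanishes on $H^u$. Since $F=FP_{H^u}$, this gives $F^*\{J,T'\}F=0$. By positivity, $\{J,T'\}F=0$.

Hence $\overline{\operatorname{Ran}F}\subset K$. This subspace reduces $B$ and $J$, so it lies in $H^u$. We have shown that $H^u$ reduces every $T\in\mathcal C$. In particular, it reduces every $S\in\mathcal S$, which proves (1).

**Part (3).** If $S_U\in\mathcal S^u$, its extension by zero belongs to $\mathcal C$. Thus $\{J,S_U\}=0$. By (5) and (4), $U$ is unitary and
$$S_U=\begin{pmatrix}0&U^*\\U&0\end{pmatrix}.$$
This operator commutes with $B$ and with $JBJ$. It therefore commutes with the diagonal and off-diagonal parts of $B$ separately, which gives the two stated equations. Conversely, for unitary $U$ those equations imply (R).

**Part (2).** By separability, choose $T_n\in\mathcal C$ with $\|T_n\|\le1$ and $\bigcap_n\operatorname{Ker}\{J,T_n\}=K$. For the rest of this part we work in $H^r$. Put

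$$T_\circ=\sum_{n\ge1}2^{-n}T_n|_{H^r}.$$

Then $\operatorname{Ker}\{J,T_\circ\}=K\cap H^r$. By the definition of $H^u$, this space contains no nonzero subspace reducing $B$ and $J$. So $T_\circ$ is injective by Lemma 2(a). By Lemma 2(b),

$$S_\circ=\operatorname{sgn}T_\circ\in\mathcal S^r,\qquad\operatorname{Ker}\{J,S_\circ\}\subset K\cap H^r.\tag{7}$$

Let $S\in\mathcal S^r$ and $0<t\le1$. The kernel of $(1-t)S+tS_\circ$ reduces $B$ and $J$. By Lemma 2(a) and positivity, it lies in $\operatorname{Ker}\{J,S_\circ\}$. It is therefore zero. Hence

$$h(t,S)=\operatorname{sgn}\big((1-t)S+tS_\circ\big)$$

maps $[0,1]\times\mathcal S^r$ into $\mathcal S^r$, with $h(0,S)=S$ and $h(1,S)=S_\circ$.

To prove strong continuity, let $T_\alpha\to T$ strongly, where all operators are self-adjoint, injective and uniformly bounded. Then

$$(\operatorname{sgn}T_\alpha)Ty=|T_\alpha|y+(\operatorname{sgn}T_\alpha)(T-T_\alpha)y\longrightarrow|T|y=(\operatorname{sgn}T)Ty.$$

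As $\operatorname{Ran}T$ is dense, $\operatorname{sgn}T_\alpha\to\operatorname{sgn}T$ strongly. Thus $\mathcal S^r$ is contractible.

For the norm statement, put $S'=\operatorname{sgn}(S+S_\circ)\in\mathcal S^r$. We have $\{S,S+S_\circ\}=2I+\{S,S_\circ\}\ge0$. Lemma 2, with $S$ in place of $J$, gives $\{S,S'\}\ge0$. Hence
$$((1-t)S+tS')^2\ge\tfrac12I\qquad(0\le t\le1).$$
So $\operatorname{sgn}((1-t)S+tS')$ is a norm-continuous path in $\mathcal S^r$ from $S$ to $S'$. The same argument joins $S_\circ$ to $S'$.

**Part (5).** By separability, $|\mathcal S|\le\mathfrak c$. Suppose $0<|\mathcal S|<\mathfrak c$. Then all norm-continuous paths in $\mathcal S$ are constant, so $\mathcal S^r$ is a point.

Let $\mathcal E$ be the von Neumann algebra of operators on $H^u$ commuting with $B$ and $J$. For $S\in\mathcal S^u$ and $a=a^*\in\mathcal E$, the path $e^{ita}Se^{-ita}$ lies in $\mathcal S^u$. Thus every element of $\mathcal S^u$ commutes with $\mathcal E$.

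Fix $S\in\mathcal S^u$. If $S'\in\mathcal S^u$, then $SS'\in\mathcal E$. So $SS'$ commutes with $S$ and is therefore a symmetry. Conversely, $Su\in\mathcal S^u$ for every symmetry $u\in\mathcal E$. Hence $\mathcal S^u$ is in bijection with the symmetries of $\mathcal E$.

Each such symmetry $u=S(Su)$ commutes with $\mathcal E$, so $\mathcal E$ is abelian. An abelian von Neumann algebra has $2^k$ symmetries if its dimension is $k<\infty$, and at least $\mathfrak c$ otherwise. ∎

## 4. Proof of Theorem B

Write $S=S_X$ and $G=\mathcal G(X)$. Call a closed subspace $N\subset\operatorname{Ker}\{J,S\}$ a *flip space* for $S$ if it reduces $B$, $J$ and $S$. For a flip space $N$, the operator $S(I-2P_N)$ is again a symmetry in $\mathcal C$.

**Step 1. The flip spaces are exactly the spaces $L\oplus XL$ with $L\in\mathcal R(X)$.**

By (5),
$$\operatorname{Ker}\{J,S\}=\operatorname{Ker}(I-X^*X)\oplus\operatorname{Ker}(I-XX^*).$$
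By (4), $S(x\oplus y)=X^*y\oplus Xx$ on this space. Its closed subspaces reducing $J$ and $S$ are therefore the spaces $N=L\oplus XL$, with $L\subset\operatorname{Ker}(I-X^*X)$ closed.

Suppose such an $N$ reduces $B$. Then $A_0L\subset L$, $V^*L\subset XL$ and $VXL\subset L$. On $N$, the symmetry $S$ commutes with $B$ and anticommutes with $J$. It thus commutes with the off-diagonal part of $B$, which gives $VXx=X^*V^*x$ for $x\in L$. So $L$ reduces $VX$, and
$$XVXx=XX^*V^*x=V^*x.$$
Hence $L\in\mathcal R(X)$.

Conversely, let $L\in\mathcal R(X)$ and $x\in L$. Then $A_0x,VXx\in L$ and $V^*x=XVXx\in XL$. By (R), $A_1Xx=XA_0x\in XL$. Thus $N$ reduces $B$.

Comparing the $+1$ eigenspaces also shows that

$$S_X(I-2P_N)=S_{X(I-2P_L)}.\tag{8}$$

**Step 2. Reduction to transversal solutions.**

Let $Y\in\mathcal S$ and $N=\operatorname{Ker}(S+S_Y)$. Apply Lemma 2(a) to $S+S_Y\in\mathcal C$. It shows that $N$ reduces $B$ and $J$, and that both positive operators $\{J,S\}$ and $\{J,S_Y\}$ vanish on $N$. By (3), $N$ is a flip space for both $S$ and $S_Y$. Put $S'=S_Y(I-2P_N)$. Then

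$$S'\in\mathcal S,\qquad\operatorname{Ker}(S+S')=\{0\},\qquad S'|_N=S|_N.\tag{9}$$

Conversely, suppose that $N$ is a flip space for $S$ and that $S'$ satisfies (9). Then $N$ is a flip space for $S'$. Thus $S'(I-2P_N)\in\mathcal S$, and its sum with $S$ has kernel exactly $N$. So $Y\leftrightarrow(N,S')$ is a bijection.

Write $N=L\oplus XL$. By (3),
$$\{x\oplus Xx:x\in L\}=N\cap G=G\cap\mathcal G(Y)^\perp.$$
This says that $L=\operatorname{Ker}(I+Y^*X)$.

**Step 3. Transversal solutions correspond to $\mathcal W(X)$.**

We use the classical linearization of a Riccati equation at a known solution. The invertible operator

$$M=\begin{pmatrix}I&-X^*\\X&I\end{pmatrix}$$

maps $H_0$ onto $G$ and $H_1$ onto $G^\perp$. Invariance of $G$ and $G^\perp$ gives

$$M^{-1}BM=(A_0+VX)\oplus(A_1-V^*X^*).$$

The closed subspaces transversal to $G$ are precisely

$$M\mathcal G(W)=\{(I-X^*W)x\oplus(X+W)x:\ x\in\operatorname{Dom}W\},$$

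where $W:H_0\to H_1$ is closed, densely defined and uniquely determined.

Such a subspace is $B$-invariant if and only if (W1) holds. It is the graph of a contraction on $H_0$ if and only if (W3) holds and
$$\|(X+W)x\|^2\le\|(I-X^*W)x\|^2\qquad(x\in\operatorname{Dom}W).$$
Expanding this inequality gives (W2). The contraction is then $Y'=(X+W)(I-X^*W)^{-1}$.

Finally, let $N=L\oplus XL$ be a flip space for $S$. If $S_{Y'}=S$ on $N$, then $ML=N\cap G\subset M\mathcal G(W)$, so $L\subset\operatorname{Ker}W$. Conversely, if $L\subset\operatorname{Ker}W$, then $Y'=X$ on $L$. The contraction $Y'$ is then isometric on $L$, and (4) gives $S_{Y'}=S$ on $N$.

Steps 1–3, together with (8) applied to $Y'$, prove the parametrization.

**Step 4. Uniqueness.**

The stated conditions are necessary, by the pairs $(L,0)$ and $(\{0\},W)$.

For sufficiency, assume the conditions and let $Y\in\mathcal S$. By Steps 1 and 2, $S+S_Y$ is injective. The operator $T=2S+S_Y\in\mathcal C$ is invertible and satisfies $\{S,T\}\ge0$. By Lemma 2, $S'=\operatorname{sgn}T$ lies in $\mathcal S$ and satisfies $\{S,S'\}\ge0$.

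By Lemma 1, with $S$ in place of $J$, the $+1$ eigenspace of $S'$ is the graph of a contraction $G\to G^\perp$. Its parameter $W$ is therefore bounded, hence zero. So $S=\operatorname{sgn}T$ commutes with $T$, and thus with $S_Y$. Now $(S+S_Y)(S-S_Y)=0$, which forces $S_Y=S$. ∎

If $X$ is spectral, then $S$ commutes with every $S'\in\mathcal S$. The identity $(S+S')(S-S')=0$ shows that $X$ is the only transversal solution, so $\mathcal W(X)=\{0\}$.

**Example 1.** Take $H_0=\mathbb C^2$, $H_1=\mathbb C$ and

$$A_0=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad V=\begin{pmatrix}0\\1\end{pmatrix},\qquad A_1=0.$$

For $X=(a,b)$, equation (R) reads $b(1+a)=0$ and $a=1-b^2$. Its solutions are $(1,0)$ and $(-1,\pm\sqrt2)$. Thus $X=(1,0)$ is the only contractive solution. It is spectral, because $B$ has the simple eigenvalues $0,\pm\sqrt2$. Yet the intersection in (1) is the first coordinate axis, which is nonzero.

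**Example 2.** Replace $A_0$ by $A_0\oplus0$ on $\mathbb C^3$, and $V$ by $(0,1,0)^T$. The solutions are now $(1,0,c)$ with $c\in\mathbb C$, and $(-1,\pm\sqrt2,0)$. The only contractive one is $(1,0,0)$. It is not isolated, so it is not spectral. Thus a unique contractive solution need not be spectral.

## 5. Proof of Theorem C

Let $X\in\mathcal S$ have essential norm less than $1$. By (5), this means that $\{J,S_X\}\ge\varepsilon I$ modulo compact operators, for some $\varepsilon>0$. In particular, $H^u\subset\operatorname{Ker}\{J,S_X\}$ is finite-dimensional.

**The factor $\mathcal S^r$.** In the construction of $T_\circ$, take $T_1=S_X$. Then $\{J,T_\circ\}\ge\frac\varepsilon2I$ modulo compacts. By (6),

$$\{J,S_\circ\}\ge\frac1\pi\int_1^2(T_\circ-it)^{-1}\{J,T_\circ\}(T_\circ+it)^{-1}\,dt.$$

So $\{J,S_\circ\}$ is also strictly positive modulo compacts. The corresponding solution $X_\circ$ therefore has essential norm less than $1$.

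Apply Theorem B in $H^r$ with base point $X_\circ$. By (7), there are no nonzero flip spaces. Hence $I+Y^*X_\circ$ is injective for each $Y\in\mathcal S^r$. It is Fredholm of index zero, because $Y^*X_\circ$ has essential norm less than $1$. Thus it and its adjoint are invertible.

Using $M^*M=(I+X_\circ^*X_\circ)\oplus(I+X_\circ X_\circ^*)$ to compute $M^{-1}\mathcal G(Y)$, we find that the parameter of $Y$ is

$$W=(I+X_\circ X_\circ^*)^{-1}(Y-X_\circ)(I+X_\circ^*Y)^{-1}(I+X_\circ^*X_\circ).$$

This operator is bounded and depends norm-continuously on $Y$. The inverse map in Theorem B is also norm-continuous. Hence $\mathcal S^r\cong\mathcal K:=\mathcal W_b(X_\circ)$.

If $\dim H<\infty$, then $\mathcal S^r$ is compact. So $\mathcal K$ is a finite-dimensional compact convex set, and is homeomorphic to a cube.

**The factor $\mathcal S^u$.** Let $\mathcal A$ be the finite-dimensional $C^*$-algebra of operators on $H^u$ commuting with $B$ and $JBJ$. The map $\theta(T)=JTJ$ is an automorphism of $\mathcal A$ with $\theta^2=\mathrm{id}$. By Section 3, $\mathcal S^u$ is the set of symmetries $S\in\mathcal A$ with $\theta(S)=-S$.

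The automorphism $\theta$ permutes the simple summands of $\mathcal A$, so $\mathcal S^u$ is a product over the orbits.

* If $\theta$ interchanges two summands $M_m(\mathbb C)$, the admissible elements are $s\oplus(-\theta(s))$, with $s$ any symmetry in the first summand. They form a copy of $\mathcal P(m)$.
* If $\theta$ preserves a summand, it acts there as conjugation by a unitary with scalar square. After rescaling, this unitary is a symmetry $\Sigma$. Since $\mathcal S\ne\emptyset$, some symmetry anticommutes with $\Sigma$, so the two eigenspaces of $\Sigma$ have the same dimension $n$. The anticommuting symmetries correspond to the unitaries between these eigenspaces. They form a copy of $U(n)$.

This proves (2).

**Realization.** Adding a real scalar to $B$ does not change (R). A direct sum of matrices with disjoint spectra has a block-diagonal commutant, so its set of contractive solutions is the product of the individual sets. It therefore suffices to realize $\mathcal P(m)$, $U(n)$ and an interval. A single point is realized by $B=J$.

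For $\mathcal P(m)$, take $A_0=A_1=0$ and $V=I_m$, as in [KMM1]. The contractions with $X^2=I$ are exactly the symmetries.

For the other two factors, let $B_0$ be a Hermitian $3\times3$ circulant matrix with distinct eigenvalues. Put $\Sigma=I_n\oplus(-I_n)$, and let $\Sigma'$ be a symmetry with $\Sigma'-\Sigma$ invertible. Define

$$B=B_0\otimes I_{2n},\qquad J=\operatorname{diag}(\Sigma,-\Sigma,\Sigma'),$$

and let $H_0,H_1$ be the $+1$ and $-1$ eigenspaces of $J$.

Every $T\in\mathcal C$ is block circulant: $T=(\tau_{i-j})$, with indices modulo $3$ and $\tau_2=\tau_1^*$. The first two diagonal blocks of $\{J,T\}$ are $\pm\{\Sigma,\tau_0\}$. By positivity they vanish, and so do the first two block columns. The blocks $(2,1)$ and $(3,2)$ give

$$\Sigma\tau_1=\tau_1\Sigma=\Sigma'\tau_1.$$

Hence $\tau_1=0$. It follows that

$$\mathcal S\cong\{\tau\in M_{2n}(\mathbb C):\ \tau\text{ a symmetry},\ \{\Sigma,\tau\}=0,\ \{\Sigma',\tau\}\ge0\}.$$

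For $\Sigma'=-\Sigma$, this is $U(n)$. For $n=1$ and $\Sigma'=\begin{pmatrix}0&1\\1&0\end{pmatrix}$, it is the closed half-circle $\{|\omega|=1,\ \operatorname{Re}\omega\ge0\}$, which is an interval. ∎

## 6. Proof of Theorem D

An *intertwiner* is a bounded operator $Z:G\to G^\perp$ with $ZB=BZ$ on $G$. By Section 2, the invariant subspaces $G'$ with $\|P_{G'}-P_G\|<1$ are exactly the graphs of intertwiners.

### (a) implies (b)

Let $G$ be the graph of a solution. Suppose that $u\in G$ and $v\in G^\perp$ are unit eigenvectors with the same eigenvalue. The invariant subspaces

$$G_z=(G\ominus\mathbb Cu)\oplus\mathbb C(u+zv)$$

tend to $G$ as $z\to0$.

If $G_z\cap H_1\neq\{0\}$, then $g+u+zv\in H_1$ for some $g\in G\ominus\mathbb Cu$, because $G\cap H_1=\{0\}$. If this happens for both $z$ and $z'$, then

$$z'(g+u)-z(g'+u)\in G\cap H_1=\{0\},$$

which forces $z=z'$. The same argument applies to
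$$G_z^\perp=(G^\perp\ominus\mathbb Cv)\oplus\mathbb C(v-\bar zu)$$
and $H_0$. So $G_z$ is transversal to $H_0$ for all but at most two values of $z$. The solution is therefore not isolated.

### (b) implies (a)

If there is no nonzero intertwiner, take $H_0=G$. Assume from now on that one exists. We shall construct $H_1$ so that it meets the graph of every nonzero intertwiner, while $G$ remains a graph over $H_0=H_1^\perp$.

By (b), the adjoint of any intertwiner annihilates all eigenvectors of $B|_{G^\perp}$. Thus the continuous spectral subspace of $B|_{G^\perp}$ is nonzero. Choose vectors $y_1,y_2,\dots$ spanning it densely, with $\sum_j\|y_j\|^2=1$. For each nonzero intertwiner $Z$, some $Z^*y_j$ is nonzero.

**A lacunary sequence.** Let $E$ be the spectral measure of $B$. Then
$$\mu=\sum_j\langle E(\cdot)y_j,y_j\rangle$$
is an atomless probability measure. Its distribution function $\Phi$ carries $\mu$ to Lebesgue measure on $[0,1]$. Hence the functions $e_k=\exp(2\pi ik\Phi)$, $k\in\mathbb Z$, are orthonormal in $L^2(\mu)$.

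Choose pairwise distinct powers of two $k(n,j)$, for $n,j\ge1$, and put

$$c_n=\sum_j2^{-j}e_{k(n,j)}(B)y_j\in G^\perp.$$

Let $R\ge0$ be a bounded operator on $G^\perp$ commuting with $B$. Since $|\langle E(\Delta)Ry_j,y_l\rangle|\le\|R\|\mu(\Delta)$, the measure $\langle E(\cdot)Ry_j,y_l\rangle$ has a density $\rho_{jl}$ with respect to $\mu$, and $|\rho_{jl}|\le\|R\|$. We have

$$\langle Rc_n,c_m\rangle=\sum_{j,l}2^{-j-l}\int e_{k(n,j)-k(m,l)}\,\rho_{jl}\,d\mu.$$

The terms with $(n,j)=(m,l)$ contribute $\gamma(R)\delta_{nm}$, where

$$\gamma(R)=\sum_j4^{-j}\langle Ry_j,y_j\rangle.$$

A nonzero difference of two powers of two determines both powers. So, for fixed $j,l$, Bessel's inequality shows that the remaining integrals form a matrix in $(n,m)$ of Hilbert–Schmidt norm at most $\|R\|$. Summing over $j,l$, the matrix $(\langle Rc_n,c_m\rangle)$ equals $\gamma(R)I$ plus a Hilbert–Schmidt matrix.

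Taking $R=I$ shows that there is a bounded operator $C:\ell^2\to G^\perp$ sending the $n$th basis vector to $c_n$. For every $R$ as above,

$$C^*RC=\gamma(R)I+\text{compact}.\tag{10}$$

If $Z$ is a nonzero intertwiner, then $\gamma(ZZ^*)>0$. By (10), $C^*Z:G\to\ell^2$ is right invertible modulo compacts. Consequently, **every compact perturbation of $C^*Z$ has range of finite codimension**. In particular, $\dim G=\infty$.

**The decomposition.** Let $\Pi$ be the projection of $\ell^2$ onto the subspace $\ell^2_{\rm ev}$ of sequences supported on even indices. Choose a compact injective operator $\Gamma:G\to\ell^2_{\rm ev}$ with dense range. Define $\Theta:H\to\ell^2_{\rm ev}$ by

$$\Theta(g+h)=\Pi C^*h-\Gamma g\qquad(g\in G,\ h\in G^\perp).$$

Put $H_1=\operatorname{Ker}\Theta$ and $H_0=H_1^\perp$.

By (10), $\Theta\Theta^*=\gamma(I)I+\text{compact}$, with $\gamma(I)>0$. So $\Theta^*$ has closed range, and

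$$H_0=\{Ca-\Gamma^*a:\ a\in\ell^2_{\rm ev}\}.$$

Injectivity of $\Gamma$ gives $G\cap H_1=\{0\}$. Injectivity of $\Gamma^*$ gives $G^\perp\cap H_0=\{0\}$. Thus $G$ is the graph of a closed densely defined solution $X$.

Let $Z$ be a nonzero intertwiner. The range of $C^*Z-\Gamma:G\to\ell^2$ has finite codimension. It therefore contains a nonzero vector $(C^*Z-\Gamma)g$ supported on odd indices. Then $g\ne0$ and

$$\Theta(g+Zg)=\Pi(C^*Z-\Gamma)g=0.$$

So the graph of $Z$ meets $H_1$ nontrivially, and is not the graph of an operator from $H_0$ to $H_1$. Hence no other solution lies at distance less than $1$ from $X$. This proves (a).

### The last assertion

Since $H$ is separable, the spectral projections of $B$ are exactly the central projections of its commutant. Thus $G$ is spectral if and only if there is no nonzero intertwiner. Also, the continuous part of $B$ has multiplicity at most one if and only if its commutant is abelian.

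Suppose this commutant is abelian, and let $G$ be the graph of an isolated solution. Extend an intertwiner $Z$ by zero on $G^\perp$. By (b), $Z$ vanishes on the pure point subspace of $B$. On the continuous subspace it commutes with $P_G$, so $Z=ZP_G=P_GZ=0$ there as well. Hence $G$ is spectral. Conversely, spectral solutions are always isolated, since they admit no nonzero intertwiner.

If the commutant of the continuous part is not abelian, it contains a noncentral projection. The range $G$ of this projection is not spectral. It satisfies (b), because $B|_G$ has no eigenvalues. By the implication just proved, $G$ is the graph of an isolated solution for a suitable decomposition of $H$. ∎
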